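\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}

\title[Stable ideals and chains of Ulrich ideals]{Stable ideals and chains of Ulrich ideals in Cohen--Macaulay local rings of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a one-dimensional Cohen--Macaulay local ring, every proper stable ideal containing an Ulrich ideal is shown to be Ulrich. The proof rests on one count of generators. It yields short, self-contained proofs of the theorems of Goto, Isobe, and Kumashiro on chains of Ulrich ideals and on the correspondence with Ulrich ideals of overrings.
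\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give simpler proofs of the two main theorems of Goto, Isobe, and Kumashiro \cite{GIK}, which describe the Ulrich ideals lying above a given one in a Cohen--Macaulay local ring of dimension one.

Stable ideals go back to Lipman \cite{L}. Ulrich ideals, introduced by Goto, Ozeki, Takahashi, Watanabe, and Yoshida \cite{GOTWY}, are stable ideals subject to a freeness condition. Their chains in dimension one were determined in \cite{GIK} (see also \cite[Chapter 2]{I}), and we know of no other proof of that result. Ulrich ideals belong to the larger class of stable trace ideals, which has since been studied by Dao and Lindo \cite{DL} and by Dey \cite{D}.

We first recall the two notions. Throughout, $(R,\m)$ is a Cohen--Macaulay local ring of dimension one, with arbitrary residue field.

\begin{definition}[\cite{L, GOTWY}]
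An $\m$-primary ideal $I$ of $R$ is \emph{stable} if $I^2=aI$ for some $a\in I$. It is an \emph{Ulrich ideal} if, in addition, $I\neq(a)$ and $I/I^2$ is free over $R/I$.
\end{definition}

The first theorem says that chains of Ulrich ideals come from factorizations.

\begin{thm}[{\cite[Theorem 1.3]{GIK}}]\label{chain}
Let $I$ be an Ulrich ideal of $R$, put $A=I:I$, and let $n\ge2$.
\begin{enumerate}[{\rm (1)}]
\item If $I=a_1\cdots a_nA$ with $a_1,\dots,a_n\in\m$, then the ideals $I_i=(a_1\cdots a_i)+I$, $1\le i\le n$, are Ulrich and form a chain
\[
I=I_n\subsetneq I_{n-1}\subsetneq\cdots\subsetneq I_1.
\]
\item Every chain $I=I_n\subsetneq I_{n-1}\subsetneq\cdots\subsetneq I_1$ of Ulrich ideals of $R$ arises in this way.
\end{enumerate}
\end{thm}

The second transfers the Ulrich ideals between two given ones to an overring.

\begin{thm}[{\cite[Theorem 1.4]{GIK}}]\label{corr}
Let $I\subsetneq J$ be Ulrich ideals of $R$ and put $B=J:J$. Then $J=(b)+I$ for some $b\in\m$, and for any such $b$ the following hold.
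\begin{enumerate}[{\rm (1)}]
\item $J^2=bJ$, and $B$ is a one-dimensional Cohen--Macaulay local ring with maximal ideal $\n=\m+b^{-1}I$.
\item $b^{-1}I$ is an Ulrich ideal of $B$.
\item The map $\fka\mapsto b^{-1}\fka$ is a bijection from the Ulrich ideals $\fka$ of $R$ with $I\subseteq\fka\subsetneq J$ onto the Ulrich ideals of $B$ containing $b^{-1}I$.
\end{enumerate}
\end{thm}

We deduce both from Theorem \ref{key}, which shows in particular that
\begin{center}
\emph{a stable ideal containing an Ulrich ideal is Ulrich.}
\end{center}
In \cite[Theorem 2.9\,(2)]{GIK} this is obtained under two further assumptions: that the Ulrich ideal needs at least three generators, and that the stable ideal $J$, with $J^2=bJ$, satisfies $J=(b):_RJ$.

The argument is simpler than the original in two places. First, the crux of Theorem \ref{chain} is that the module $(I:_Rb)/I$ is cyclic. In \cite[2.6--2.8]{GIK} this comes from the structure of $A/B$, a comparison of two exact sequences, a computation of lengths, and the Ulrich property of $J$. We need none of these. If $r$ is the number of generators of $I$, the direct sum of $r$ copies of this module turns out to be generated by $r$ elements, so the module is cyclic. Second, the bijection in Theorem \ref{corr} is proved in \cite{GIK} by carrying factorizations from $R$ to $B$ and back. Here it only remains to observe that division by $b$ preserves stability. The steps that we do take over from \cite{GIK} are listed in Remark \ref{credit}.

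Section 2 contains Theorem \ref{key}, and Section 3 the proofs of Theorems \ref{chain} and \ref{corr}. No earlier result on Ulrich ideals is used.

We write $\mu_R(M)$ for the minimal number of generators of an $R$-module $M$. Colons without a subscript are taken in the total ring of fractions $\mathrm{Q}(R)$. Results of \cite{GIK} are numbered as in the arXiv version.

\section{Preliminaries}

Let $J$ be an $\m$-primary ideal with $J^2=bJ$, where $b\in J$. Then $(b)$ is $\m$-primary, so $b$ is a nonzerodivisor. Since $b^{-1}J\cdot J=J$ and $b(J:J)\subseteq J$, we have
\[
J:J=b^{-1}J.
\]
This is a ring, finitely generated as an $R$-module.

For the rest of the section, fix an Ulrich ideal $I$ and an element $a\in I$ with $I^2=aI$ and $I\ne(a)$. Put $A=I:I$ and $r=\mu_R(I)$. Then $I=aA$, and multiplication by $a$ gives $A/I\cong I/I^2$. Hence $A/I$ is free of rank $r$ over $R/I$. By Nakayama's lemma the ideal $\m A$ of $A$ is proper, so $1\notin\m A$, and $1$ belongs to a basis:
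\[
A/I=(R/I)f_1\oplus\cdots\oplus(R/I)f_r,\qquad f_1=1.
\]
We record what this decomposition gives.

\begin{lemma}\label{free}
Let $L\supseteq I$ be an ideal of $R$ and let $b\in R$.
\begin{enumerate}[{\rm (1)}]
\item $LA\cap R=L$, \ $LA/I\cong(L/I)^{\oplus r}$, and $A/LA\cong(R/L)^{\oplus r}$.
\item $(I:_Rb)A=I:_Ab$.
\item $A/R\cong(R/I)^{\oplus(r-1)}$ with $r\ge2$. Moreover, $R:A=I$ and $R:I=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inside $A/I$ we have $LA/I=\bigoplus_i(L/I)f_i$ and $R/I=(R/I)f_1$. This gives (1) and the isomorphism in (3). An element of $A/I$ is killed by $b$ exactly when its coordinates are, which gives (2). Finally, $A\ne R$ because $I\neq(a)$, so $r\ge2$. Hence $R:A=\operatorname{Ann}_R(A/R)=I$, and $R:I=a^{-1}(R:A)=A$.
\end{proof}

Everything else in this note follows from the next result.

\begin{thm}\label{key}
Let $J$ be an ideal with $I\subsetneq J\subseteq\m$, and suppose that $J^2=bJ$ with $b\in J$. Then
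\begin{enumerate}[{\rm (1)}]
\item $J=bA\cap R=(b)+I$;
\item $I=bcA$ for some $c\in\m$;
\item $J$ is an Ulrich ideal, and $\mu_R(J)=r$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $B=J:J=b^{-1}J$. Since $IB\subseteq JB\subseteq R$, we have $B\subseteq R:I=A$, that is, $J\subseteq bA$. Lemma \ref{free}\,(1), applied to the ideal $(b)+I$, now gives
\[
J\subseteq bA\cap R\subseteq(b)+I\subseteq J.
\]

(2) By (1), $a=bu$ for some $u\in A$, so $I=buA$. Put $L=I:_Rb$; it is a proper ideal, because $b\notin I$ by (1). Lemma \ref{free} gives $LA=I:_Ab=uA$ and
\[
(L/I)^{\oplus r}\cong uA/I.
\]
The right side is a homomorphic image of $A/I$, so it is generated over $R$ by $r$ elements. Thus $r\cdot\mu_R(L/I)\le r$, and $L=(c)+I$ for some $c\in\m$. Now $I=bLA=bcA+bI$, and Nakayama's lemma gives $I=bcA$.

(3) By (2), $c$ is a nonzerodivisor and $I:_Rc=bA\cap R=J$, so $c(R/I)\cong R/J$. By (1) and (2), $B=R+cA$. Therefore Lemma \ref{free}\,(3) gives
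\[
J/(b)\cong B/R=c(A/R)\cong(R/J)^{\oplus(r-1)}\ne0.
\]
As $J/J^2=J/bJ$ is an extension of this free $R/J$-module by $(b)/bJ\cong R/J$, it is free of rank $r$.
\end{proof}

\begin{remark}\label{credit}
Part (1) is essentially \cite[Lemma 2.4, Corollary 2.5]{GIK}. The ideal $L$, the equality $I=bLA$, and the use of Nakayama's lemma in (2) come from \cite[Lemma 2.6\,(4), Theorem 2.9\,(1)]{GIK}. The computation in (3) is a coordinate-free form of the one in \cite[Corollary 3.3]{GIK}, and the passage from pairs to chains in the next section is also that of \cite{GIK}. The flatness of $A/I$ over $R/I$ is used there for another purpose, in the proof of Theorem 5.4.

What changes is the module in which generators are counted. The proof of \cite[Theorem 2.9\,(2)]{GIK} counts in $J/(b)$ and obtains $(r-1)\mu_R(L/I)\le r$, which is inconclusive when $r=2$. Counting in $uA/I$ settles every $r$ and needs no prior description of $J/(b)$.
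\end{remark}

\section{Chains of Ulrich ideals}

\begin{proof}[Proof of Theorem \ref{chain}]
We abbreviate $a_1\cdots a_i$ to $b_i$.

(1) From $I=b_nA$ we get $I_n=I$ and $I^2=b_nI\subseteq b_iI_i$. Hence $I_i^2=b_iI_i+I^2=b_iI_i$, and each $I_i$ is Ulrich by Theorem \ref{key}\,(3). The inclusions $I_{i+1}\subseteq I_i$ are strict, because $I_iA=b_iA$ and, by Nakayama's lemma, $b_{i+1}A\subseteq\m b_iA\subsetneq b_iA$.

(2) Choose $a_1\in I_1$ with $I_1^2=a_1I_1$. Suppose that $i<n$ and that $a_1,\dots,a_i\in\m$ have been chosen with $b_i\in I_i$ and $I_i^2=b_iI_i$. Theorem \ref{key}\,(2), applied to $I_{i+1}\subsetneq I_i$, gives $a_{i+1}\in\m$ with
\[
I_{i+1}=b_ia_{i+1}(I_{i+1}:I_{i+1}).
\]
Then $b_{i+1}\in I_{i+1}$ and $I_{i+1}^2=b_{i+1}I_{i+1}$, so we can continue. The last step gives $I=b_nA$. For $i<n$, Theorem \ref{key}\,(1), applied to $I\subsetneq I_i$, gives $I_i=(b_i)+I$.
\end{proof}

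\begin{proof}[Proof of Theorem \ref{corr}]
Put $A=I:I$ and choose $b_0\in J$ with $J^2=b_0J$. By Theorem \ref{key}, $J=(b_0)+I$ and $I=b_0c_0A$ with $c_0\in\m$. In particular, $I^2=b_0c_0I\subseteq\m J^2$. For any $b$ with $J=(b)+I$ we have $J^2=bJ+I^2$, so $J^2=bJ$ by Nakayama's lemma.

Theorem \ref{key} therefore applies to $b$ and gives $I=bcA$ with $c\in\m$. Put $K=b^{-1}I=cA$ and $L=(c)+I$. Then $B=b^{-1}J=R+K\subseteq A$, and $K=LA$ is an ideal of both $A$ and $B$. By Lemma \ref{free}\,(1), the natural map $R/L\to B/K$ is an isomorphism, and $A/K$ is free over this ring.

(1) Since $B$ is a finite extension of $R$, it has dimension one and each of its maximal ideals contains $c$. Each then contains $K$, as $K^2=cK$. Because $B/K\cong R/L$, the ring $B$ is local with maximal ideal $\n=\m+K$. It is Cohen--Macaulay, as $c\in\n$ is a nonzerodivisor.

(2) The ideal $K$ is $\n$-primary, $c\in K$, and $K^2=cK$. The module $K/K^2\cong A/K$ is free over $B/K$. Finally, $bB\subseteq R$ while $b\notin I=R:A$, so $A\ne B$, that is, $K\ne cB$.

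(3) Division by $b$ is a bijection from the ideals $\fka$ of $R$ with $I\subseteq\fka\subsetneq J$ onto the $R$-modules $\fkb$ with $K\subseteq\fkb\subsetneq B$. Since $B=R+K$, these modules are exactly the proper ideals of $B$ containing $K$. For $x\in\fka$ we have
\[
\fka^2=x\fka\iff(b^{-1}\fka)^2=(b^{-1}x)(b^{-1}\fka),
\]
so stable ideals correspond to stable ideals. By Theorem \ref{key}\,(3), applied to $I$ in $R$ and to $K$ in $B$, the stable ideals on each side are precisely the Ulrich ones.
\end{proof}

We end with an example illustrating Theorem \ref{chain} and the role of stability in Theorem \ref{key}.

\begin{ex}
Let $R=k[[X,Y]]/(Y^4)$, where $k$ is a field, and let $x,y$ be the images of $X,Y$. For $n\ge2$ put $I=(x^n,y^2)$. Then $I^2=x^nI$, and both $I/(x^n)$ and $(x^n)/x^nI$ are isomorphic to $R/I$, so $I$ is Ulrich. Taking $a_1=\cdots=a_n=x$ gives the chain of Ulrich ideals $I_i=(x^i,y^2)$. On the other hand, $\m=(y)+I_1$ is not stable, since $\mu_R(\m^2)=3>\mu_R(\m)$. Thus adjoining one element to an Ulrich ideal need not give an Ulrich ideal.
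\end{ex}

\end{document}
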